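\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\p}{\partial}

\title{SLE Coordinate Changes by Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This note gives a short proof of the theorem of Schramm and Wilson that
M\"obius maps carry radial and chordal SLE$(\kappa;\rho_1,\dots,\rho_m)$
to one another when the weights add up to $\kappa-6$. Once complex
coefficients are allowed, the radial and chordal equations are the same
up to an affine motion of the plane. The chordal form is visibly
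invariant under affine maps, the radial form is visibly invariant under
$z\mapsto1/z$, and these maps generate the M\"obius group. The argument
also covers strip SLE.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An SLE~\cite{Sch} is a random growing hull, obtained by solving
Loewner's equation $\p_tg_t(z)=\Psi_X(W_t,g_t(z))$ with a Brownian
driving point $W_t\in\p X$. The domain $X$ is the upper half-plane $\HH$
in the chordal case and the unit disk $\D$ in the radial case, and
\[
\Psi_\HH(w,z)=\frac2{z-w},\qquad \Psi_\D(w,z)=-z\,\frac{z+w}{z-w}.
\]
In SLE$(\kappa;\rho_1,\dots,\rho_m)$ the driving point is also pushed by
$m$ force points. Schramm and Wilson~\cite[Theorem~3]{SW} proved that if
$\sum_j\rho_j=\kappa-6$, then these processes are M\"obius invariant up
to a time change, for both choices of $X$ and for interior as well as
boundary force points. Our aim is to derive this from two evident
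symmetries.

Radial and chordal SLE were compared in~\cite{LSW}, and
Dub\'edat~\cite{Dub} proved the theorem for the half-plane with boundary
force points. The proofs in~\cite{Dub,SW} write the new driving point as
$\phi_t(W_t)$ for a moving M\"obius map $\phi_t$, compute its It\^o
differential, and reassemble the drift in the new coordinate.
In~\cite{SW} one also computes the rate of change of capacity and
appeals to Loewner's theorem to see that the image is a Loewner chain.
The calculation can be shortened with the general formula
$(\p_t\phi_t)(W_t)=-3\phi_t''(W_t)$ for conformal images of chordal
chains~\cite[\S4.6]{Law}. For other forms of it see~\cite[\S6.2]{Ky2},
which uses covariant partition functions, and~\cite[\S5]{ABKM}, which
treats $\kappa=0$.

The proof below does not compute the differential of $\phi_t(W_t)$, and
it needs no formula for $\p_t\phi_t$, no capacity calculation and no
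form of Loewner's theorem. Its one calculation is a division with
remainder (Lemma~\ref{l.same}), which shows that the radial equations
\emph{are} the chordal equations, with a complex speed and an added
affine vector field. The system therefore has the symmetries of both
forms, and hence all M\"obius symmetries. A second-order It\^o term
occurs only for the exponential function, and all pairs of domains are
treated together.

The closest precedent concerns the strip. Kyt\"ol\"a~\cite[\S2.2]{Ky1}
rewrote chordal SLE with boundary force points in strip coordinates,
where $\infty$ and one force point play symmetric roles; see also Bauer
and Bernard~\cite[\S4.3.3]{BB}. Kemppainen~\cite[\S2.2]{Kem} observed
that exchanging the ends of the strip exchanges $\rho=0$ with
$\rho=\kappa-6$. For real coefficients and boundary force points,
Lemma~\ref{l.same} is essentially their change of variables. What is
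added here is to allow complex coefficients, which brings in the disk,
and to leave the affine field unspecified, so that it never has to be
computed. The view of a Loewner field as a pole plus an infinitesimal
M\"obius map appears in~\cite[Remark~4]{SW} and~\cite{ITV}. The maps
$\phi_t$ and the doubling of force points by reflection are taken
from~\cite{SW}. The martingales in the last section of~\cite{SW} are a
separate topic, which we do not discuss.

\section{A common framework for SLE$(\kappa;\rho)$}\label{s.frame}

Throughout, $B_t$ is a standard real Brownian motion, $\kappa\ge0$, and
$\rho_1,\dots,\rho_m$ are real numbers with sum $\kappa-6$. Write $I_X$
for reflection in $\p X$. Each force point will share its weight with
its mirror image, so we put $r_j=r_{j+m}=\rho_j/2$ for $1\le j\le m$.
From now on, sums over $j$ run from $1$ to $2m$. Thus
$\sum_jr_j=\kappa-6$. In this notation, Definition~2 of~\cite{SW} reads
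as follows.

\begin{definition}\label{d.sle}
Take $X\in\{\HH,\D\}$, a finite point $w_0\in\p X$, and points
$V^1,\dots,V^m$ of $\overline X\setminus\{w_0\}$, the closure being
taken in the Riemann sphere. Put $V^{j+m}=I_X(V^j)$. Solve
\begin{gather*}
\p_tg_t(z)=\Psi_X(W_t,g_t(z)),\qquad g_0(z)=z,\qquad
V_t^j=g_t(V^j),\qquad W_0=w_0,\\
dW_t=\sum_j\frac{r_j}2\,\Psi_X(V_t^j,W_t)\,dt+
\begin{cases}
\sqrt\kappa\,dB_t,&X=\HH,\\
i\sqrt\kappa\,W_t\,dB_t-\frac\kappa2W_t\,dt,&X=\D,
\end{cases}
\end{gather*}
until the first time $\tau$ at which
$\inf_{t<\tau}\min_j|W_t-V^j_t|=0$. For $t<\tau$, let $K_t$ consist of
those $z\in\overline X$ whose trajectory has reached the driving point
by time $t$. The family $(K_t)$ is
{\bf $X$-SLE$(\kappa;\rho_1,\dots,\rho_m)$} from $(w_0,V^1,\dots,V^m)$.
\end{definition}

Rational expressions are evaluated at $\infty$ by continuity. The field
$\Psi_X(w,\cdot)$ is holomorphic on the sphere away from $w$, and we
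solve Loewner's equation on the whole sphere. By standard ODE theory,
$g_t$ is univalent on the open set where it is defined, and $g_t$ and
its $z$-derivatives are $C^1$ in $t$. It fixes $\infty$, commutes with
$I_X$, and sends points of $X$ to $X$. It is also
{\bf $X$-normalized}, by which we mean
\[
g_t(z)=z+O(1/z)\ \text{ at }\infty\quad(X=\HH),\qquad
g_t(0)=0,\ \ g_t'(0)>0\quad(X=\D).
\]

We now forget the domain. A {\bf flow} consists of a driving point
$W_t\in\C$ and a family of trajectories $Z_t$ on the sphere, all
continuous and adapted. Each trajectory is defined on an initial
interval of time, during which it meets neither $W_t$ nor any other
trajectory. One trajectory is the constant $\infty$. Some trajectories
$V^1,\dots,V^{2m}$, not necessarily distinct, are marked, and these last
as long as $W$ does. We often omit the subscript $t$.

\begin{definition}
A flow has {\bf chordal form}, with {\bf speed} $\sigma$, if $W$ and all
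trajectories $Z\ne\infty$ satisfy
\begin{equation}\tag{C}\label{C}
\begin{aligned}
dZ&=\Bigl(\frac{2\sigma^2}{Z-W}+A(Z)\Bigr)dt,\\
dW&=\sqrt\kappa\,\sigma\,dB
 +\Bigl(\sum_j\frac{r_j\,\sigma^2}{W-V^j}+A(W)\Bigr)dt
\end{aligned}
\end{equation}
for some affine function $A(z)=\alpha z+\beta$. It has
{\bf radial form} if the constant $0$ is a trajectory, and $W$ and all
trajectories $Z\ne0,\infty$ satisfy
\begin{equation}\tag{R}\label{R}
\begin{aligned}
d\log Z&=\Bigl(h^2\,\frac{Z+W}{Z-W}+c\Bigr)dt,\\
d\log W&=\sqrt\kappa\,h\,dB
 +\Bigl(\sum_j\frac{r_j}2\,h^2\,\frac{W+V^j}{W-V^j}+c\Bigr)dt.
\end{aligned}
\end{equation}
The coefficients $\sigma,\alpha,\beta,h,c$ may be any continuous adapted
complex processes.
\end{definition}

If the Brownian term of $d\log W$ is $\sqrt\kappa\,h\,dB$, or
equivalently that of $dW$ is $\sqrt\kappa\,hW\,dB$, then It\^o's formula
for the exponential says
\begin{equation}\label{e.exp}
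dW=W\,d\log W+\tfrac\kappa2\,h^2W\,dt.
\end{equation}
So the equations of $\D$-SLE are \eqref{R} with $h=i$ and $c=0$. Those
of $\HH$-SLE are \eqref{C} with $\sigma=1$ and $A=0$.

\begin{lemma}\label{l.same}
A flow having the constant $0$ as a trajectory has radial form if and
only if it has chordal form. The coefficients are related by
\begin{equation}\label{e.dict}
\sigma=hW,\qquad A(z)=(c+h^2)\,z+2h^2W.
\end{equation}
\end{lemma}

\begin{proof}
Note that $W\ne0$. Given $h$ and $c$, define $\sigma$ and $A$
by~\eqref{e.dict}. The pairs $(\sigma,A)$ so obtained are exactly those
with $A(0)=2\sigma^2/W$, that is, those for which $Z\equiv0$ solves the
first line of~\eqref{C}. Now divide with remainder:
\[
Z\,\frac{Z+W}{Z-W}=\frac{2W^2}{Z-W}+Z+2W,\qquad
\frac W2\,\frac{W+V}{W-V}=\frac{W^2}{W-V}-\frac W2.
\]
By the first identity, the first lines of \eqref{R} and \eqref{C} are
equivalent. By the second identity and~\eqref{e.exp}, the second line
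of~\eqref{R} is equivalent to
\[
dW=\sqrt\kappa\,\sigma\,dB+\sum_j\frac{r_j\,\sigma^2}{W-V^j}\,dt
+\Bigl(c+\frac{\kappa-\sum_jr_j}2\,h^2\Bigr)W\,dt.
\]
As $\kappa-\sum_jr_j=6$, the last term is $(c+3h^2)W\,dt=A(W)\,dt$.
\end{proof}

\section{M\"obius coordinate changes}\label{s.mob}

Denote the target points by $o_\HH=\infty$ and $o_\D=0$.

\begin{theorem}[Schramm--Wilson]\label{t.main}
Consider $X$-SLE$(\kappa;\rho_1,\dots,\rho_m)$ from
$(w_0,V^1,\dots,V^m)$, where $\rho_1+\dots+\rho_m=\kappa-6$. Let $\psi$
be a M\"obius map of $X$ onto $Y\in\{\HH,\D\}$ with
$\psi(w_0)\ne\infty$. Let $T>0$ be the smaller of $\tau$ and the time at
which $\psi^{-1}(o_Y)$ enters the hull. After a time change,
$(\psi(K_t))_{t<T}$ is a $Y$-SLE$(\kappa;\rho_1,\dots,\rho_m)$ from
$(\psi(w_0),\psi(V^1),\dots,\psi(V^m))$, run until an a.s.\ positive
stopping time.
\end{theorem}

The condition $\psi(w_0)\ne\infty$ is needed for the $Y$-SLE to be
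defined. We shall use the Dambis--Dubins--Schwarz
theorem~\cite[Chapter~V, \S1]{RY} in the following form. Let $T>0$ be a
predictable stopping time, let $u_t>0$ be continuous and adapted on
$[0,T)$, and put $s(t)=\int_0^tu^2\,dt'$. Then, on a possibly enlarged
probability space, there is a standard Brownian motion $\hat B$ with
$\hat B_{s(t)}=\int_0^tu\,dB$ for $t<T$, in a filtration for which
$s(T-)$ is a stopping time.

\begin{proof}
\emph{Two symmetries.}
We apply a map to a flow by applying it to $W$ and to every trajectory.
\begin{enumerate}
\item[(i)] Let $a_t\ne0$ and $b_t$ be adapted and $C^1$. By the product
rule, $z\mapsto a_tz+b_t$ preserves chordal form. The new speed is
$a\sigma$, and the new affine function takes the value
$aA(z)+\dot az+\dot b$ at $az+b$.
\item[(ii)] The map $z\mapsto1/z$ preserves radial form, with $(h,c)$
replaced by $(-h,-c)$. Indeed, it changes the signs of $d\log Z$,
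$d\log W$, $\frac{Z+W}{Z-W}$ and $\frac{W+V^j}{W-V^j}$. By
Lemma~\ref{l.same}, it therefore preserves chordal form whenever $0$ is
a trajectory. The new speed is $-h/W=-\sigma/W^2$.
\end{enumerate}
In both cases the speed is multiplied by the derivative of the map at
$W$.

\smallskip
\emph{The image flow.}
Put $o=\psi^{-1}(o_Y)$ and $p=\psi^{-1}(\infty)$. Then $p=I_X(o)$, so
$g_t$ is defined near both points for $t<T$. Let $\phi_t$ be the
M\"obius map of $X$ onto $Y$ for which
\[
f_t:=\phi_t\circ g_t\circ\psi^{-1}
\]
is $Y$-normalized. It is obtained by sending $g_t(o)$ to $o_Y$ and then
correcting by a rotation (if $Y=\D$) or a real affine map (if $Y=\HH$).
Hence $\phi_0=\psi$, and $\phi_t$ depends smoothly on the Taylor
coefficients of $g_t$ at $o$ of order at most two. In particular it is
adapted and $C^1$ in $t$. Since $f_t$ fixes $o_Y$ and commutes with
$I_Y$, it fixes $\infty$, which means that $\phi_t(g_t(p))=\infty$. So
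$\phi_t$ is affine if $p=\infty$, and otherwise
\[
\phi_t(z)=\frac{a_t}{z-g_t(p)}+b_t
\]
with $a_t\neq0$ and $b_t$ adapted and $C^1$.

The $X$-SLE has chordal form, with $\sigma=1$ if $X=\HH$ and, by
Lemma~\ref{l.same}, with $\sigma=iW$ if $X=\D$. Subtracting $g_t(p)$
makes $0$ a trajectory, so we may apply (i), (ii), (i) in turn, or (i)
alone if $p=\infty$. We conclude that the flow with trajectories
$f_t(z)$ and driving point $\hat W_t=\phi_t(W_t)$ has chordal form, with
speed $\hat\sigma=\phi_t'(W)\,\sigma$.

\smallskip
\emph{Its coefficients.}
The speed $\sigma$ is a positively oriented tangent vector to $\p X$ at
$W$. Therefore $\hat\sigma$ is a positively oriented tangent vector to
$\p Y$ at $\hat W$. Let $u=|\hat\sigma|>0$. The limits in $z$ below are
uniform on compact intervals of time.

If $Y=\HH$, then $\hat\sigma=u$. Inserting $f_t(z)=z+O(1/z)$ into the
integrated first line of~\eqref{C} shows that the affine function
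$\int_0^tA_{t'}(z)\,dt'$ tends to $0$ as $z\to\infty$, for every $t<T$.
Hence $A=0$.

If $Y=\D$, then $\hat\sigma=iu\hat W$ and $f_t(0)=0$, so by
Lemma~\ref{l.same} the flow has radial form with $h=iu$. Let $z\to0$.
The product $f_t(z)f_t(1/z)=f_t(z)\big/\overline{f_t(\bar z)}$ tends to
$1$, because $f_t'(0)>0$. By~\eqref{R}, its logarithmic $t$-derivative
tends to $(-h^2+c)+(h^2+c)=2c$. Hence $c=0$.

\smallskip
\emph{The time change.}
Pass to the time $s$ and the Brownian motion $\hat B$ given by
$ds=u^2\,dt$ and $d\hat B=u\,dB$. (The time $T$ is predictable, being
the first time that a continuous distance tends to $0$.) The image flow
now satisfies \eqref{C} with $\sigma=1$, $A=0$ if $Y=\HH$, and \eqref{R}
with $h=i$, $c=0$ if $Y=\D$. Moreover $f_0$ is the identity,
$\hat W_0=\psi(w_0)$, and the marked trajectories start at the points
$\psi(V^j)$, $j\le m$, and their reflections in $\p Y$. These are the
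equations and initial values of the $Y$-SLE in the statement. Their
coefficients are locally Lipschitz away from collisions, so by
uniqueness the image flow is that $Y$-SLE, up to the stopping time
$S=s(T-)>0$.

Finally, for $t<T$ the maps $\phi_{t'}$, $t'\le t$, form a compact
family of M\"obius maps. So $g_{t'}(z)$ reaches $W_{t'}$ by time $t$
exactly when $f_{t'}(\psi(z))$ reaches $\hat W_{t'}$ by time $t$. Thus
the hull of the $Y$-SLE at time $s(t)$ is $\psi(K_t)$.
\end{proof}

\begin{remark}
The time $S$ can be identified by symmetry, as Zhan~\cite[Lemma~2.1]{Zh}
did in the chordal case. It equals the time $T^*$ defined like $T$, but
for the $Y$-SLE and $\psi^{-1}$. In particular, it is a stopping time
for the $Y$-SLE's own filtration.

Indeed, $S\le T^*$, since for $t<T$ the hull $K_t$ contains neither
$o_X$ nor a force point. Let $\chi_s$, $s<T^*$, be the normalizing maps
for the $Y$-SLE and $\psi^{-1}$. Uniqueness of the normalization gives
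$\chi_{s(t)}=\phi_t^{-1}$, and so $dt/ds=|\chi_s'(\hat W)|^2$ for $s<S$.
Suppose that $S<T^*$. Then $\chi_s$ is continuous on $[0,S]$, so
$T<\infty$, and as $t\uparrow T$ the points $V^j_t$ and $g_t(o)$ have
limits different from the limit of $W_t$. This contradicts the
definition of $T$.
\end{remark}

\section{Strip SLE}

Schramm and Wilson also state a version of their theorem for the strip,
without proof~\cite[\S4]{SW}. It corresponds to one more value of $h$.

\begin{definition}
Let $\St=\{z:0<\operatorname{Im}z<\pi/2\}$. Strip
SLE$(\kappa;\rho_1,\dots,\rho_m)$ is given by Definition~\ref{d.sle}
with $X=\St$, $w_0\in\R$, $\Psi_\St(w,z)=2\coth(z-w)$,
$I_\St(z)=\bar z$, and the noise term $\sqrt\kappa\,dB_t$ of the chordal
case. The closure of $\St$ is understood to contain two ends
$\pm\infty$.
\end{definition}

\begin{corollary}
Theorem~\ref{t.main} also holds for $X=\St$ and any conformal map $\psi$
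of $\St$ onto $Y\in\{\HH,\D\}$ with $\psi(w_0)\ne\infty$.
\end{corollary}

\begin{proof}
The map $E(z)=e^{2z}$ takes $\St$ onto $\HH$ and the two ends to $0$ and
$\infty$, and
\[
\coth(z-w)=\frac{E(z)+E(w)}{E(z)-E(w)}.
\]
So $E$ turns the equations of strip SLE into \eqref{R} with $h=2$, $c=0$
and $W>0$. Solving the first line of \eqref{R} on the sphere gives maps
with all the properties listed after Definition~\ref{d.sle} for $X=\HH$,
except that they are not normalized. By Lemma~\ref{l.same}, this flow
has chordal form with speed $2W$, a positively oriented tangent vector
to $\p\HH$. The proof of Theorem~\ref{t.main} used nothing else about
the original flow, so it applies to this flow and the M\"obius map
$\psi\circ E^{-1}$.
\end{proof}

\end{document}
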